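\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\def\FF{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Extending generalized ovals, and optimal 2.5-dimensional additive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Kurz showed that for $j\le h/2$ there are $q^h+2$ subspaces of dimension $h$ in $\FF_q^{2h+j}$ with no three in a hyperplane. We obtain $q^h+q^{(h-j)/2}-q^j+1$ such subspaces if $h/j\ge5$ is an odd integer. For $h=5j$ and all $h\ge5j+2$ we obtain an excess over $q^h$ of order $q^{\lfloor (h-j)/2\rfloor}$ as $q\to\infty$. For odd $q\ge5$, the excess of the first construction is optimal up to a constant factor among all systems that keep as large a part of the underlying conic. We also determine the minimum length of $\FF_q$-linear codes of dimension $2.5$ over $\FF_{q^2}$ for every $q$ and every minimum distance $d>q^4-2q^2$. This settles eleven open cases over $\FF_{25}$.
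\end{abstract}

\section{Introduction}
We consider additive codes over $\FF_{q^h}$ that are linear over $\FF_q$. Such a code with $q^r$ codewords can be viewed as a multiset of subspaces of $\FF_q^r$ of dimension at most $h$, one for each coordinate \cite{BLP}. Its minimum distance is governed by the largest number $s$ of these subspaces in a hyperplane. The basic problem is to find the maximum length $n_q(r,h;s)$.

For $s=2$ and $r=2h+j$ with $1\le j\le h$, a conic over $\FF_{q^h}$ gives length $q^h+1$. Krotov and Kurz \cite{KK} proved
$$n_q(sh+j,h;s)\ge q^h+2\qquad\text{for } s\ge2,\ j\le h/2 .$$
The same length appears in the work of Bartoli, Giannoni, Marino, and Zhou \cite{BGMZ}, who also reach $q^h+3$ for $j\le h/6$ (and $h\ne7$). For $s=2$ and the same range they give a product construction, whose excess over $q^h$ has order $q^{\lfloor h/2\rfloor-j}$. A larger excess is stated there, but it cannot be correct, see Remark~\ref{rem:product}. The exceptional case $q=2$, $j=1$ is solved: $n_2(2h+1,h;2)=2^{h+1}$ \cite{CT}.

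The constructions in \cite{KK,BGMZ} that modify the conic remove a single point and put several subspaces in its place. We remove a whole subline. This costs $q^j$ further elements, but makes room for about $q^{(h-j)/2}$ new ones. The exponent of the excess rises from $\lfloor h/2\rfloor-j$ to $\lfloor(h-j)/2\rfloor$, and the admissible range grows from $j\le h/6$ to $j\le h/5$, see Theorems~\ref{thm:main} and~\ref{thm:general}. For example,
$$n_q(11,5;2)\ge q^5+q^2-q+1,$$
where the earlier constructions give $q^5+2$. Theorem~\ref{thm:ub} limits what can be achieved near the conic. We do not improve the bound $q^h+2$ for $s\ge3$ or for $j>h/5$. In particular, $n_q(5,2;2)$ remains open. For $q^j>2$ the general upper bound still allows an excess of order $q^{h-j}$.

When $s$ is large, $n_q(r,h;s)$ is given by a Griesmer type bound \cite{Kurz}. In dimension $2.5$, the values $n_3(5,2;s)$ are all determined in \cite{KK}, together with partial tables for $q=4,5$ that rest on computer searches. We show, without computation, that for every $q$ the Griesmer bound is attained for all $s\ge q^2$, see Theorem~\ref{thm:griesmer}.

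Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:oval} treats the case $s=2$, and Section~\ref{sec:25} the codes of dimension $2.5$.

\section{Preliminaries}\label{sec:prelim}
Dimensions are vector space dimensions over $\FF_q$. A $t$-space is a subspace of dimension $t$. Points, lines, planes, and solids are the cases $t=1,2,3,4$. We write $[t]_q=(q^t-1)/(q-1)$.

\begin{definition}
A projective $h-(n,r,s)_q$ system is a multiset of $n$ subspaces of $\FF_q^r$, each of dimension at most $h$, for which the maximum number of members in a hyperplane is $s$. The largest possible $n$ is denoted by $n_q(r,h;s)$.
\end{definition}

Adding a member raises the maximum by at most one, so lower bounds only require \emph{at most} $s$ members in each hyperplane. We may also enlarge all members to dimension $h$. For $s<n$, these systems correspond to additive $[n,r/h,n-s]_q^h$ codes, that is, $r$-dimensional $\FF_q$-subspaces of $\FF_{q^h}^n$ with minimum distance $d=n-s$ \cite[Theorem 5]{BLP}.

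We use two known bounds. The first is
\begin{equation}\label{eq:ub}
n_q(2h+j,h;2)\le q^h+\frac{q^h-1}{q^j-1}+1\qquad(h,j\ge1),
\end{equation}
see \cite{BLP} and \cite[Section 3.1]{KK}, and \cite{MR} for refinements. The second is the Griesmer bound \cite[Theorem 12]{BLP}. For an $[n,5/2,d]_q^2$ code and $s=n-d$ it states
\begin{equation}\label{eq:griesmer}
(q+1)s\ge\left\lceil\frac dq\right\rceil+\left\lceil\frac d{q^2}\right\rceil+\left\lceil\frac d{q^3}\right\rceil .
\end{equation}

For $s=2$ it is convenient to dualize, as in \cite{BGMZ}.

\begin{definition}
An $(h,j)$-packing is a family of $(h+j)$-spaces in a $(2h+j)$-space, any three of which intersect trivially.
\end{definition}

Taking orthogonal complements shows that $n_q(2h+j,h;2)$ is the maximum size of an $(h,j)$-packing. An $(h,j)$-packing over $\FF_{q^l}$ is also an $(hl,jl)$-packing over $\FF_q$. This is the subfield construction.

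\section{At most two subspaces in a hyperplane -- beyond $q^h+2$}\label{sec:oval}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and let $h/j\ge5$ be an odd integer. Then
$$n_q(2h+j,h;2)\ge q^h+q^{(h-j)/2}-q^j+1 .$$
\end{theorem}

The divisibility condition can be dropped at the cost of a factor that does not depend on $q$. Let $I_q(g)$ be the number of monic irreducible polynomials of degree $g$ over $\FF_q$.

\begin{theorem}\label{thm:general}
Let $h=5j$ or $h\ge5j+2$, and put $g=\lfloor(h-j)/2\rfloor$. Then
$$n_q(2h+j,h;2)\ge q^h+I_q(g)-[h+j-2g]_q+1 .$$
For fixed $h$ and $j$ the right-hand side is $q^h+q^g/g+O(q^{g-1})$.
\end{theorem}

Both theorems are proved in Section~\ref{ss:constr}. We first describe their common setting and its limits.

Let $1\le j\le h$ and fix a $j$-space $A\subseteq\FF_{q^h}$. Consider the following spaces of polynomials over $\FF_{q^h}$:
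\begin{align*}
V&=\{aX^2+bX+c : a\in A,\ b,c\in\FF_{q^h}\},\\
V_0&=\{bX+c : b,c\in\FF_{q^h}\},\\
W_t&=\{f\in V : f(t)=0\}\qquad(t\in\FF_{q^h}).
\end{align*}
They have dimensions $2h+j$, $2h$, and $h+j$. The $W_t$ are the duals of the $q^h$ elements of the conic that are kept in \cite{KK,BGMZ}. We discard those $W_t$ with $t$ in a set $D$ and add subspaces of $V_0$.

\begin{lemma}\label{l:replace}
Let $D\subseteq\FF_{q^h}$ and let $U_1,\dots,U_N$ be $(h+j)$-spaces in $V_0$. The $U_i$ and the $W_t$ with $t\notin D$ form an $(h,j)$-packing, of size $q^h-|D|+N$, if and only if
\begin{itemize}
\item[\rm(a)] any three of the $U_i$ intersect trivially, and
\item[\rm(b)] no nonzero polynomial lying in two of the $U_i$ has a root outside $D$.
\end{itemize}
\end{lemma}
\begin{proof}
A nonzero element of $V$ has at most two roots, so any three of the $W_t$ intersect trivially. A nonzero element of $V_0$ has at most one root, so two of the $W_t$ and one $U_i$ intersect trivially. Conditions (a) and (b) describe the two remaining kinds of triples.
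\end{proof}

\subsection{An upper bound}

\begin{lemma}\label{l:count}
If the subspaces in Lemma~\ref{l:replace} form a packing, then
$$N(N-1)\le\frac{2(|D|+1)(q^h-1)}{q^{2j}-1}.$$
Moreover, $N\le2$ if $j>h/3$.
\end{lemma}
\begin{proof}
Two of the $U_i$ meet in dimension at least $2j$. By (a), different pairs have no nonzero vector in common. By (b), all these vectors are among the $(|D|+1)(q^h-1)$ nonzero elements of $V_0$ that are constant or have their root in $D$. Hence $\binom N2(q^{2j}-1)\le(|D|+1)(q^h-1)$. Finally, three $(h+j)$-spaces in $V_0$ meet in dimension at least $3j-h$.
\end{proof}

For odd $q\ge5$ and small $D$, the new subspaces are forced to lie in $V_0$.

\begin{theorem}\label{thm:ub}
Let $q\ge5$ be odd and $h\ge2$. Let $\mathcal W$ be an $(h,j)$-packing in $V$ that contains $W_t$ for all but exactly $k$ values of $t$, where $k\le q^{h/2}/5$. Then all other members of $\mathcal W$ lie in $V_0$. Consequently,
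\begin{itemize}
\item[\rm(i)] $\displaystyle|\mathcal W|\le q^h-k+1+\sqrt{2(k+1)(q^h-1)/(q^{2j}-1)}$;
\item[\rm(ii)] $|\mathcal W|\le q^h+2$ if $j>h/3$, and $|\mathcal W|\le q^h+1$ if $j>h/2$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $D=\{t : W_t\notin\mathcal W\}$. No $W_t$ occurs twice in $\mathcal W$, since it meets every other $W_{t'}$ nontrivially. Suppose that $U\in\mathcal W$ differs from all $W_t$ and is not contained in $V_0$. No nonzero element of $U$ has two distinct roots outside $D$.

\emph{Step 1. There are $f\in U\setminus V_0$ and an $h$-space $R\subseteq U\cap V_0$ such that $f$ and the elements of $R$ have no common root.}
We have $\dim(U\cap V_0)\ge h$. The $h$-spaces in $V_0$ with a common root are the pairwise disjoint spaces $W_t\cap V_0$. If $U\cap V_0$ contains any other $h$-space, take it as $R$ and choose any $f\in U\setminus V_0$. Otherwise $\dim(U\cap V_0)=h$, because two $h$-spaces in an $(h+1)$-space meet nontrivially. Then $U\cap V_0=W_t\cap V_0$ for some $t$. Take this space as $R$ and choose $f\in U\setminus W_t$.

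Divide $f$ and $R$ by the leading coefficient of $f$. This changes no roots, so we may assume that $f+R$ consists of monic quadratics.

\emph{Step 2. Counting the elements $t\notin D$.}
Let $B$ be the set of roots of nonzero elements of $R$, so that $|B|\le[h]_q$. If $t\notin B\cup D$, then evaluation at $t$ maps $R$ bijectively onto $\FF_{q^h}$. Thus $f+R$ contains a polynomial $(X-t)(X-t')$, and we must have $t'=t$ or $t'\in D$.

If $f+R$ contains $(X-t_1)^2$ and $(X-t)^2$ with $t\ne t_1$, then their difference is a nonzero element of $R$ with root $(t+t_1)/2$. Fixing $t_1$, we see that the case $t'=t$ occurs for at most $[h]_q+1$ values of $t$.

For $t'\in D$ let $w(t')$ be the dimension of $\{p\in R : p(t')=0\}$. Either no element of $f+R$ vanishes at $t'$, or exactly $q^{w(t')}$ do. In the second case $w(t')\le h-1$ by Step~1. These subspaces of $R$ are pairwise disjoint, so $w(t')>h/2$ holds for at most one $t'$. Hence the case $t'\in D$ occurs for at most $q^{h-1}+kq^{h/2}$ values of $t$.

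Using $q\ge5$ and $k\le q^{h/2}/5$ we obtain
$$q^h\le k+2[h]_q+1+q^{h-1}+kq^{h/2}\le\frac{q^{h/2}}5+\frac{q^h+1}2+\frac{q^h}5+\frac{q^h}5,$$
which is false for $q^h\ge25$. So all other members lie in $V_0$.

Now (i) and the first part of (ii) follow from Lemma~\ref{l:count}. If $j>h/2$, then size $q^h+2$ would require $k=0$ and $N=2$. By the same lemma this gives $q^{2j}\le q^h$, a contradiction.
\end{proof}

The packing behind Theorem~\ref{thm:main} has $k=q^j$ and $q^{(h-j)/2}+1$ new members. For $k\le q^j$, Theorem~\ref{thm:ub} allows at most $1+\sqrt{2(q^h-1)/(q^j-1)}$ new members. So for odd $q\ge5$ our number is optimal in this class up to the factor $\sqrt{2q^j/(q^j-1)}$. Part (ii) shows that, near the conic, the value $q^h+2$ of \cite{KK} is best possible for $h/3<j\le h/2$, and that its range cannot be extended beyond $j=h/2$.

\subsection{Discussing earlier bounds and small parameters}

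\begin{remark}\label{rem:product}
The construction for $s=2$ in \cite{BGMZ} has $D=\emptyset$ and
$$U_i=\{bX+c : b\in S_i,\ c\in Y_i\}.$$
Here the $S_i$ are pairwise disjoint $r_2$-spaces in $\FF_{q^h}$ with $r_2\le h/2$, and the $Y_i$ are $(h+j-r_2)$-spaces, any three of which intersect trivially. The arXiv version of that paper asserts that $N$ can be the size of a largest partial $r_2$-spread, so that $N\ge q^{h/2}+1$. This is impossible, as Lemma~\ref{l:count} gives $N(N-1)<q^h$. The argument there takes the $Y_i$ to be the duals of the members of a partial spread, but three such duals can share a point.

The correct order of magnitude is as follows. The $Y_i$ form an $(m,h-2m)$-packing with $m=r_2-j\le\lfloor h/2\rfloor-j$. Since $h-2m\ge2$, the bound \eqref{eq:ub} gives $N\le\frac43q^m+1$. Conversely, for $m=\lfloor h/2\rfloor-j$ and $h\le3m$, a conic over $\FF_{q^m}$ supplies $N=q^m+1$ suitable spaces $Y_i$.
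\end{remark}

Theorem~\ref{thm:main} raises this exponent by $\lceil j/2\rceil$. The exponent in Theorem~\ref{thm:general} is also larger than $\lfloor h/2\rfloor-j$, unless $j=1$ and $h$ is even. The smallest new cases are listed below. The starred entries are explained after Proposition~\ref{p:subline}.
$$\begin{array}{|c|c|c|c|c|}\hline
&\multicolumn{2}{c|}{n_q(11,5;2)\ge}&\multicolumn{2}{c|}{n_q(15,7;2)\ge}\\
q&\text{before}&\text{now}&\text{before}&\text{now}\\\hline
3&245&252^*&2189&2212\\
4&1026&1040^*&16386&16445\\
5&3127&3146&78127&78246\\\hline
\end{array}$$

\subsection{Constructions}\label{ss:constr}
Call a $(g,1)$-packing a \emph{dual arc} if any two of its members meet in exactly one point. This is a dimensional dual arc, or the dual of a generalized arc in the sense of \cite{CT}. The following example is the system of \cite{KK} with only one added subspace.

\begin{lemma}\label{l:arc}
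For every $g\ge1$ there is a dual arc with $q^g+1$ members in $\FF_q^{2g+1}$.
\end{lemma}
\begin{proof}
Use the setting above with $(h,j)=(g,1)$, $A=\FF_q$, and $D=\emptyset$. Add the single $(g+1)$-space $U=\{bX+c : b\in\FF_q,\ c\in\FF_{q^g}\}$. By Lemma~\ref{l:replace} this gives a packing. For $t\ne t'$ we have $W_t\cap W_{t'}=\FF_q\cdot(X-t)(X-t')$ and $W_t\cap U=\FF_q\cdot(X-t)$.
\end{proof}

The key step takes both coefficients of $bX+c$ from the \emph{same} member of a dual arc. If a polynomial lies in two of the resulting spaces, its coefficients are proportional over $\FF_q$, so its root lies in $\FF_q$.

\begin{proposition}\label{p:subline}
Let $h=2g+1$. If there is a dual arc with $N$ members in $\FF_q^{2g+1}$, then $n_q(2h+1,h;2)\ge q^h-q+N$.
\end{proposition}
\begin{proof}
Identify $\FF_q^{2g+1}$ with $\FF_{q^h}$, and let $K_1,\dots,K_N$ be the members of the dual arc. Take $A=\FF_q$, $D=\FF_q$, and
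$$U_i=\{bX+c : b,c\in K_i\}.$$
Then $\dim U_i=2(g+1)=h+1$. Any three of the $K_i$ intersect trivially, so condition (a) of Lemma~\ref{l:replace} holds.

For $i\ne l$ we have $K_i\cap K_l=\FF_qz$ for some $z\ne0$. Hence every element of $U_i\cap U_l$ has the form $z(\beta X+\gamma)$ with $\beta,\gamma\in\FF_q$. If it is nonzero, then it has no root or the single root $-\gamma/\beta\in D$. This is condition (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $h/j=2g+1$. Apply Lemma~\ref{l:arc} and Proposition~\ref{p:subline} over $\FF_{q^j}$. This gives a $(2g+1,1)$-packing over $\FF_{q^j}$ of size $q^h-q^j+q^{gj}+1$. Since $gj=(h-j)/2$, the subfield construction completes the proof.
\end{proof}

By \cite[Sections 3.1 and 3.2]{KK}, there are $12$ pairwise disjoint lines in $\FF_3^5$, and $20$ in $\FF_4^5$, with no three in a hyperplane. Their duals are dual arcs, and Proposition~\ref{p:subline} gives the starred entries above.

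Without a suitable subfield, we let $D$ consist of quotients of polynomials of small degree. Sets of this kind occur in the linear sets of Jena and Van de Voorde \cite{JV}. The dual arc is replaced by the multiples of irreducible polynomials, as in Chinese remainder codes.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $e=h+j-2g$. If $h-j$ is even, then $e=2j$ and $h\ge5j$. If $h-j$ is odd, then $e=2j+1$ and $h\ge5j+3$. In both cases $e\le g$, that is, $3g\ge h+j$.

Let $\FF_{q^h}=\FF_q(\theta)$, and let $P_m$ be the space of polynomials in $\FF_q[Z]$ of degree less than $m$. Evaluation at $\theta$ is a linear bijection from $P_h$ to $\FF_{q^h}$. For each monic irreducible $u\in\FF_q[Z]$ of degree $g$ put
$$U_u=\{(uy)(\theta)\,X+(ux)(\theta) : y\in P_{g+j},\ x\in P_{h-g}\}.$$
Since $2g+j\le h$, both $uy$ and $ux$ lie in $P_h$. So they are determined by their values at $\theta$, and $\dim U_u=h+j$.

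Consider an element of three of these spaces. Its two coefficients are represented by polynomials in $P_h$ that are divisible by three distinct irreducibles of degree $g$. As $3g\ge h$, both are zero. This proves condition (a) of Lemma~\ref{l:replace}.

Similarly, for $u\ne v$ every element of $U_u\cap U_v$ has the form
$$(uv)(\theta)\cdot\big(y(\theta)X+x(\theta)\big),\qquad y\in P_j,\ x\in P_{h-2g},$$
and $(uv)(\theta)\ne0$. So condition (b) holds for
$$D=\{-x(\theta)/y(\theta) : x\in P_{h-2g},\ 0\ne y\in P_j\}.$$
The pairs $(x,y)$ form an $e$-space. Proportional pairs give the same quotient and the pair $(1,0)$ gives none, so $|D|\le[e]_q-1$. Lemma~\ref{l:replace} now yields the bound. The asymptotic form follows from $2\le e\le g$ and $I_q(g)=q^g/g+O(q^{g/2})$.
\end{proof}

\section{Codes of dimension $2.5$}\label{sec:25}
We now take $r=5$ and $h=2$, and let $s$ grow.

\begin{theorem}\label{thm:griesmer}
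Let $q$ be a prime power and $s\ge q^2$. Write $s=t(q^2+q+1)+u$ with $0\le u\le q^2+q$. Then
$$n_q(5,2;s)=t\,[5]_q+(q^2+1)u-q\min\{\lceil u/q\rceil,\,q\}.$$
\end{theorem}

For $s\ge1$ let $x_s$ be the least integer $x$ such that
\begin{equation}\label{eq:x}
s\le qx+(q+1)\lfloor x/q\rfloor .
\end{equation}
The right-hand side is increasing in $x$. For $x=qt+y$ with $0\le y<q$ it equals $t(q^2+q+1)+qy$. Hence $x_s=qt+\min\{\lceil u/q\rceil,q\}$, and the value claimed in Theorem~\ref{thm:griesmer} is $(q^2+1)s-qx_s$.

\begin{lemma}\label{l:gr}
If positive integers $d$ and $s$ satisfy \eqref{eq:griesmer}, then $d\le q^2s-qx_s$. In particular, $n_q(5,2;s)\le(q^2+1)s-qx_s$.
\end{lemma}
\begin{proof}
Suppose that $d>q^2s-qx_s$. Put $y=x_s-1$ and $z=\lfloor y/q\rfloor$. Then
$$\lceil d/q\rceil\ge qs-y,\qquad\lceil d/q^2\rceil\ge s-z,\qquad\lceil d/q^3\rceil\ge(s-z)/q .$$
So \eqref{eq:griesmer} gives $(s-z)/q\le y+z$, that is, $s\le qy+(q+1)z$. This contradicts the minimality of $x_s$.
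\end{proof}

The construction uses two classical building blocks. Let $C$ be a $2$-space in $\FF_{q^3}$, identify $\FF_q^5$ with $C\times\FF_{q^3}$, and let $\pi$ be the plane $\{0\}\times\FF_{q^3}$.

The first block is the set $\mathcal A$ of the $q^3$ lines $\{(c,\lambda c) : c\in C\}$ with $\lambda\in\FF_{q^3}$, a lifted MRD code, see \cite{Beu,Kurz}. A hyperplane $\varphi(c)+\psi(z)=0$ contains the line with parameter $\lambda$ exactly if $\psi(\lambda c)=-\varphi(c)$ for all $c\in C$. If the hyperplane contains $\pi$, then $\psi=0$ and there is no solution. Otherwise $c\mapsto\psi(\lambda c)$ runs $q$ times through all linear forms on $C$ as $\lambda$ varies, so there are exactly $q$ solutions.

The second block is a line spread of a solid $H$. It has $q^2+1$ lines, and each plane of $H$ contains exactly one of them, as one sees by counting points. So every hyperplane other than $H$ contains exactly one of its lines.

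Placing a second system where the first leaves room is the idea of Construction~X, see \cite{Kurz}. The point here is to distribute the spreads over all $q+1$ solids through $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:griesmer}]
The upper bound is Lemma~\ref{l:gr}. Put $x=x_s$ and
$$b=s-qx=t(q+1)+u-q\min\{\lceil u/q\rceil,q\}.$$
If $t\ge1$, then $b\ge(q+1)-(q-1)>0$. If $t=0$, then $u\ge q^2$ and $b=u-q^2\ge0$. By \eqref{eq:x} we also have $b\le(q+1)\lfloor x/q\rfloor$. So we can write $b=b_0+\dots+b_q$ with integers $0\le b_i\le x/q$.

Let $H_0,\dots,H_q$ be the solids through $\pi$. Take $x$ copies of $\mathcal A$ and, for each $i$, take $b_i$ copies of a line spread of $H_i$. A hyperplane that does not contain $\pi$ contains exactly $qx+b=s$ of these lines. The hyperplane $H_i$ contains
$$b_i(q^2+1)+(b-b_i)=q^2b_i+b\le qx+b=s$$
of them. The total number of lines is $q^3x+(q^2+1)b=(q^2+1)s-qx$.
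\end{proof}

\begin{corollary}
For every $d>q^4-2q^2$, the minimum length of an additive $[n,5/2,d]_q^2$ code is
$$d+\left\lceil\frac{\lceil d/q\rceil+\lceil d/q^2\rceil+\lceil d/q^3\rceil}{q+1}\right\rceil .$$
\end{corollary}
\begin{proof}
Let $s$ be the least integer satisfying \eqref{eq:griesmer}. No code is shorter than $d+s$. Since $x_{q^2-1}=q$, Lemma~\ref{l:gr} shows that \eqref{eq:griesmer} fails with $q^2-1$ in place of $s$. Hence $s\ge q^2$. By Lemma~\ref{l:gr} and Theorem~\ref{thm:griesmer}, there are $d+s$ lines with at most $s$ in each hyperplane. The corresponding code has minimum distance at least $d$. A larger distance would contradict the minimality of $s$.
\end{proof}

For $q=5$, Theorem~\ref{thm:griesmer} settles all entries with $s\ge25$ that are left open in \cite[Table 2]{KK}:
{\small
$$\begin{array}{|c|ccccccccccc|}\hline
s&27&28&29&32&33&34&38&39&43&44&49\\\hline
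n_5(5,2;s)&677&703&729&802&828&854&953&979&1078&1104&1229\\\hline
\end{array}$$}

Below $s=q^2$ we can still use parts of the spreads.

\begin{proposition}\label{p:small}
If $1\le s=qx+b\le q^2$ with integers $x\ge0$ and $0\le b\le q+1$, then $n_q(5,2;s)\ge q^3x+bs$.
\end{proposition}
\begin{proof}
Take $x$ copies of $\mathcal A$. In each of $b$ distinct solids $H_i$ through $\pi$, take $s$ of the $q^2$ lines of a spread that do not lie in $\pi$. A hyperplane that does not contain $\pi$ contains at most $qx+b=s$ of all these lines. A solid through $\pi$ contains only the at most $s$ lines that were chosen in it.
\end{proof}

For $s=q^2-q+1$ this meets the bound of Lemma~\ref{l:gr}, so that
$$n_q(5,2;q^2-q+1)=q^4-q^3+q^2-q+1 .$$
For $q=5$ and $s=22,23,24$, it raises the lower bounds $542$, $568$, $594$ of \cite{KK} to $544$, $569$, $596$.

\end{document}
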